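# A short proof of Zerner's recurrence and transience criteria for excited random walks on $\mathbb Z^d$ and strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an excited random walk in an i.i.d., uniformly elliptic environment of cookies with non-negative drift in a fixed direction. Let $\delta$ be the mean total drift per site. Zerner proved that the walk is transient on $\mathbb Z^d$, $d\ge2$, if $\delta>0$, and that it is transient on a strip of width $L$ if and only if $L\delta>1$. We give a short, self-contained proof of both results, including the critical case. It uses neither an invariant measure for the environment seen from the particle nor path surgery. Both are replaced by one elementary comparison of path probabilities.

## 1. Introduction

### The model and the theorem

The state space $Y$ and the direction $\ell$ are one of the following.

* $Y=\mathbb Z^d$ with $d\ge2$, and $\ell\in\mathbb R^d$ with $|\ell|_1=1$.
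* The *strip* $Y=\mathbb Z\times(\mathbb Z/L\mathbb Z)$, and $\ell=e_1$. For $L=1$ this means $Y=\mathbb Z$, with steps $\pm e_1$.

Fix $\kappa>0$. A *cookie* is a probability vector $\pi$ on the unit steps such that $\pi(e)\ge\kappa$ for all $e$ and the *drift* $\sum_e\pi(e)\,e\cdot\ell$ is non-negative. An *environment* $\omega$ assigns an infinite stack of cookies to each site. Under $P_\omega$ the walk $(X_n)$ starts at $0$. On its $i$-th visit to $x$ it eats the $i$-th cookie at $x$ and takes a step distributed according to that cookie.

Let the stacks be i.i.d., with arbitrary dependence inside a stack. Let $P$ be the joint law of $(\omega,X)$, and $E$ its expectation. Write $\delta_{x,i}$ for the drift of the $i$-th cookie at $x$, and put
$$S_n=X_n\cdot\ell,\qquad \delta=\sum_{i\ge1}E\,\delta_{0,i}\in[0,\infty].$$

**Theorem** (Zerner [6, Theorems 1 and 2]). *The following hold $P$-almost surely or, equivalently, $P_\omega$-almost surely for almost every $\omega$.*

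**(a)** *On $\mathbb Z^d$, $d\ge2$: if $\delta>0$, then $S_n\to\infty$.*

**(b)** *On a strip: if $L\delta>1$, then $S_n\to\infty$.*

**(c)** *On a strip: if $L\delta\le1$, then every site is visited infinitely often. In particular, $\limsup S_n=\infty$ and $\liminf S_n=-\infty$.*

### Previous work

Benjamini and Wilson [1] proved (a) for their once-excited walk, by coupling it with simple random walk. Zerner [5] proved the criterion on $\mathbb Z$, even for stationary ergodic environments, and then proved the theorem above in [6]. Menshikov, Popov, Ramírez and Vachkovskaia [4] proved the stronger property of ballisticity on $\mathbb Z^d$ under stronger hypotheses: the first cookie has uniformly positive drift, and all later cookies have mean step zero. See [3] for a survey.

To my knowledge, [6] contains the only earlier proof of the full theorem. Its scheme was later adapted to walks with long jumps by Davis and Peterson [2].

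On $\mathbb Z$, the behaviour of the walk to the right of a site does not depend on the cookies to its left [5, Lemma 3]. This fails on strips and in higher dimensions, and that is the main difficulty. Zerner overcomes it as follows.

1. He shows that the leftover environment seen from the walker is a weak Feller chain, and obtains an invariant measure by compactness [6, Lemmas 5 and 6].
2. He bounds the consumption of drift under that measure [6, Lemma 7].
3. He transfers conclusions between the invariant and the original measure, using path surgery and a zero–one law [6, Lemma 9 and Proposition 10].

### What is new

The theorem is Zerner's, and the contribution here is the proof. We look at the total time $V$ that the walk spends behind its starting point. Changing all the cookies behind the starting point changes the probability of $\{V\le N\}$ by a factor of at most $\kappa^{-N}$ (Lemma 2). So we need no information about the leftover environment. The Feller property, the invariant measure, the surgery and the transfer between measures all disappear, and the zero–one law takes three lines. The only general results used are optional stopping and Lévy's zero–one law.

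Three ideas are kept from [5, 6]: the drift martingale, counting the eaten drift slab by slab, and using uneaten cookies to settle the critical case. Lévy's law is used as in [3, Section 2]. Everything we need from these papers is proved below.

## 2. Preliminaries

By symmetry, assume $\ell_1\ge\ell_2\ge\dots\ge0$. Call $x\cdot\ell$ the *level* of $x$. A step changes the level by at most $1$. Put
$$H=\{x:x\cdot\ell<0\},\qquad \Sigma=\{x:0\le x\cdot\ell<1\},\qquad T_k=\inf\{n:S_n\ge k\}.$$
For $t\le\infty$, define:

* $V_t$, the number of times $n<t$ with $X_n\in H$, and $V=V_\infty$;
* $D_t$, the total drift of the cookies eaten at times $n<t$;
* $C_t$, the part of $D_t$ eaten in $\Sigma$.

Under $P_\omega$, the process $S_n-D_n$ is a martingale. After a stopping time, the walk continues as an excited walk in the environment of uneaten cookies.

We use ellipticity in the following form.

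**Repeated trials.** Suppose a path of $b$ steps from the current position is prescribed at each of $m$ successive stopping times, which are at least $b$ apart. The probability that all these times are finite and none of the paths is followed is at most $(1-\kappa^b)^m$. This follows by conditioning at each time in turn.

**Lemma 1.** *For every integer $k\ge1$,*
$$\sup_\omega E_\omega D_{T_k}\le k+1\qquad\text{and}\qquad\lim_{s\to\infty}\,\sup_\omega P_\omega(T_k>s)=0.$$
*In particular, all $T_k$ are almost surely finite.*

*Proof.* We have $E_\omega D_{T_k\wedge n}=E_\omega S_{T_k\wedge n}\le k+1$, and monotone convergence gives the first claim.

For $a>0$, let $\sigma$ be the exit time of $S$ from $(-a,k)$. A run of $b=\lceil(a+k)/\ell_1\rceil$ steps $e_1$ forces an exit, so $P_\omega(\sigma>mb)\le(1-\kappa^b)^m$. Optional stopping gives $0\le E_\omega S_\sigma\le k+1-aP_\omega(S_\sigma\le-a)$. Hence
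$$P_\omega(T_k>mb)\le(1-\kappa^b)^m+(k+1)/a.$$
Take $a$ large, and then $m$ large. ∎

We now allow other distributions of the environment. Call a law $Q$ of $(\omega,X)$ *fresh* if

* the stacks outside $H$ are i.i.d. with the original distribution, and are independent of the stacks in $H$;
* given $\omega$, the walk has law $P_\omega$.

The stacks in $H$ may have any joint law. In particular, $P$ is fresh.

**Restarting.** For $j\ge0$, let $\mathcal F_j$ be generated by the path up to time $T_j$ and the stacks at levels below $j$. At time $T_j$, discard the eaten cookies, move the origin to $X_{T_j}$ and reset the clock. Write $V^{(j)}$ and $C^{(j)}_t$ for the quantities $V$ and $C_t$ of this restarted process. Then:

> **(R)** Under any fresh law, the conditional law of the restarted process given $\mathcal F_j$ is fresh.

Indeed, the path up to $T_j$ uses only cookies at levels below $j$. So, given $\mathcal F_j$, the leftover stacks at those levels are known, and all other stacks are untouched and i.i.d. Since $S_{T_j}\ge j$, this proves (R).

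The next lemma is the key to the proof.

**Lemma 2 (comparison).** *For all fresh laws $Q,Q'$, all integers $N\ge0$ and all $t\le\infty$,*
$$Q(V_t\le N)\ \ge\ \kappa^N\,Q'(V_t\le N).$$

*Proof.* Let $t<\infty$, and let $\gamma$ be a path of $t$ steps with $V_t\le N$. Its $P_\omega$-probability is a product of $t$ transition probabilities. The steps taken from $H$ contribute a factor in $[\kappa^N,1]$. The other steps contribute a factor $w_\gamma(\omega)$ that depends only on the stacks outside $H$. Therefore
$$Q(\gamma)\ \ge\ \kappa^NE_Q\,w_\gamma\ =\ \kappa^NE_{Q'}\,w_\gamma\ \ge\ \kappa^NQ'(\gamma).$$
Sum over $\gamma$. The case $t=\infty$ follows because the events $\{V_t\le N\}$ decrease to $\{V\le N\}$. ∎

The proof now splits according to whether $P(V<\infty)$ is positive or zero.

## 3. If $V$ can be finite

**Proposition 3.** *Suppose $P(V<\infty)>0$. Then $S_n\to\infty$ $P$-almost surely. If $Y$ is a strip, then also $L\delta>1$.*

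*Proof.* Choose $N$ with $p:=\kappa^NP(V\le N)>0$. By (R) and Lemma 2,
$$Q\big(V^{(j)}\le N\mid\mathcal F_j\big)\ge p\qquad\text{for every fresh $Q$ and every $j$.}\tag{1}$$
Hence $P(\liminf S_n\ge k\mid\mathcal F_j)\ge p$ for all $j\ge k$. By Lévy's zero–one law, the left side converges as $j\to\infty$ to the indicator of $\{\liminf S_n\ge k\}$. So this event has probability one for every $k$, which is the first claim.

Now let $Y$ be a strip, and suppose for a contradiction that $L\delta\le1$. Let $Q$ be fresh, and let $B=\{S_n\ge1\text{ for all }n\ge1\}$. The event $B$ occurs if the first $N+1$ steps are $e_1$ and $V^{(N+1)}\le N$, because a return to level $0$ would require visits to the $N+1$ levels $N,\dots,0$. By ellipticity and (1),
$$Q(B\mid\text{the stacks in }\Sigma)\ \ge\ c:=\kappa^{N+1}p.$$

Let $\Delta$ be the total drift stored in $\Sigma$, so that $E_Q\Delta=L\delta$. On $B$, the only cookie eaten in $\Sigma$ is the first one at the origin. Thus $C_\infty\le\Delta-(\Delta-\delta_{0,1})\mathbf 1_B$. Since $\delta_{0,1}\le1-2\kappa$, we get
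$$E_QC_\infty\ \le\ (1-c)L\delta+c\,E\delta_{0,1}\ \le\ 1-2\kappa c.\tag{2}$$

Let $\sigma$ be the hitting time of level $-1$. The numbers $q_j=P(T_j<\sigma)$ decrease to a limit $q\ge P(B)>0$. Optional stopping, (R) and (2) give
$$(k+1)q_k-1=E\,S_{T_k\wedge\sigma}=E\,D_{T_k\wedge\sigma}\le\sum_{j=0}^{k-1}E\big[C^{(j)}_\infty;\,T_j<\sigma\big]\le(1-2\kappa c)\sum_{j=0}^{k-1}q_j.$$
Dividing by $k$ and letting $k\to\infty$ yields $q\le(1-2\kappa c)q$, a contradiction. ∎

## 4. If $V$ is almost surely infinite

**Proposition 4.** *Suppose $P(V<\infty)=0$. If $Y$ is a strip, then $L\delta\le1$. If $Y=\mathbb Z^d$ with $d\ge2$, then $\delta=0$.*

*Proof.* Throughout, $\inf_Q$ is taken over fresh laws. Let $\lambda=1$ on a strip and $\lambda=2$ on $\mathbb Z^d$.

**Step 1: the drift eaten per slab is bounded.** The slab $X_{T_j}+\Sigma$ consists of sites with levels in $[j,j+2)$, and on a strip it is exactly level $j$. So every site belongs to at most $\lambda$ of these slabs. For finite $t$, it follows that
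$$\sum_{j=0}^{k-1}C^{(j)}_t\ \le\ \lambda D_{T_k+t}\ \le\ \lambda(D_{T_k}+t).$$
Take expectations. By (R) and Lemma 1, $k\inf_QE_QC_t\le\lambda(k+1+t)$. Letting $k\to\infty$ gives
$$\inf_QE_QC_t\le\lambda\qquad\text{for every }t<\infty.\tag{3}$$

**Step 2: the walk explores $\Sigma$, uniformly in $Q$.** Fix positive integers $I$ and $r$ with $r\le|\Sigma|$. Let $A_t$ be the event that at least $r$ sites of $\Sigma$ are each visited at least $I$ times before time $t$. We claim that
$$\lim_{t\to\infty}\inf_QQ(A_t)=1.\tag{4}$$

There is a number $b$ such that, from every $x\in\Sigma$, some path of $b$ steps visits $r$ sites of $\Sigma$ at least $I$ times each. On a strip this is clear. On $\mathbb Z^d$, the inequality $\ell_1+\ell_2\le1$ shows that $x+e_1$ or $x-e_2$ lies in $\Sigma$ whenever $x$ does. Iterating gives $r$ distinct sites of $\Sigma$ within distance $r$ of $x$, which suffices.

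Let $W_t$ be the number of visits to $\Sigma$ before time $t$. Repeated trials at the visits numbered $1,b+1,\dots,(m-1)b+1$ give
$$Q(A_t^c,\ W_t>mb)\le(1-\kappa^b)^m.$$

Next consider the sojourns in $H$, that is, the maximal time intervals that the walk spends there. Each is immediately preceded by a visit to $\Sigma$. Each starts at a level $\ge-1$, so it is over once the level has risen by $1$. Given the past at its start, a sojourn therefore has length greater than $s$ with probability at most $\varepsilon(s):=\sup_\omega P_\omega(T_1>s)$.

If $W_t\le mb$, then either one of the first $mb$ sojourns has length greater than $s$, or $V_t\le mbs$. Applying Lemma 2 to the last event, we obtain
$$Q(A_t^c)\ \le\ (1-\kappa^b)^m+mb\,\varepsilon(s)+\kappa^{-mbs}P(V_t\le mbs).$$
The right side does not depend on $Q$. Its last term tends to $0$ as $t\to\infty$, by hypothesis. Now let $s\to\infty$, using Lemma 1, and finally let $m\to\infty$. This proves (4).

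**Step 3: conclusion on a strip.** Take $r=L$. On $A_t$, the first $I$ cookies at every site of $\Sigma$ are eaten before time $t$. Their total drift is at most $LI$, so
$$E_QC_t\ \ge\ L\sum_{i\le I}E\delta_{0,i}-LI\,Q(A_t^c).$$
By (3) and (4), $L\sum_{i\le I}E\delta_{0,i}\le1$. Since $I$ is arbitrary, $L\delta\le1$.

**Step 4: conclusion on $\mathbb Z^d$.** Take $I=1$, fix $i\ge1$, and let $\tau_x$ be the hitting time of $x\in\Sigma$. After reaching $x$, the walk may step back and forth along one edge. Hence
$$P_\omega(\text{the $i$-th cookie at $x$ is eaten before time }t+2i)\ \ge\ \kappa^{2i}P_\omega(\tau_x<t).$$
The right side does not depend on the stack at $x$, so under $Q$ it is independent of $\delta_{x,i}$. Multiply by $\delta_{x,i}$, take expectations and sum over $x\in\Sigma$:
$$E_QC_{t+2i}\ \ge\ \kappa^{2i}\,E\delta_{0,i}\sum_{x\in\Sigma}Q(\tau_x<t)\ \ge\ r\,\kappa^{2i}\,E\delta_{0,i}\;Q(A_t).$$
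By (3) and (4), $r\kappa^{2i}E\delta_{0,i}\le2$. Since $\Sigma$ is infinite, $r$ is arbitrary. Thus $E\delta_{0,i}=0$ for every $i$, and $\delta=0$. ∎

## 5. Proof of the theorem

Under the hypothesis of (a) or (b), Proposition 4 shows that $P(V<\infty)>0$. Proposition 3 then gives $S_n\to\infty$ almost surely.

Under the hypothesis of (c), Proposition 3 shows that $V=\infty$ almost surely, so $S_n<0$ infinitely often. By Lemma 1, $\limsup S_n=\infty$. Hence the walk visits the finite set $\Sigma$ infinitely often. Any given site can be reached from every point of $\Sigma$ in a bounded number of steps. By repeated trials, it is almost surely visited after any given time, and therefore infinitely often. ∎
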